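# A sharp threshold for the entanglement length of gapped spin chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** The localisable entanglement of a gapped spin chain is analysed for adaptive measurements on blocks of bounded size. We show that its range is decided by the largest Schmidt weight $\lambda$ across a cut. For $\lambda>1/2$ it decays exponentially under all local protocols, and we find the optimal decay rate for large blocks. For $\lambda<1/2$, measurements on blocks of a fixed size produce a nearly perfect Bell pair at any distance. Neither a symmetry nor a matrix product form is assumed. In particular, we apply the criterion to the three-spin cluster Hamiltonian in a field $B$, which can be generated in triangular optical lattices. Its entanglement length is proved to be finite for $|B|>B_*\approx1.00068$, where $B_*$ is determined exactly. For $1<|B|<B_*$ the entanglement length under block measurements is infinite, although the chain is in the trivial phase.

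## I. INTRODUCTION

Optical lattices offer a route to spin chains with multi-particle interactions, whose ground states can serve as channels for quantum information. The natural figure of merit is the localisable entanglement, the largest average entanglement that measurements on the other spins can leave between two chosen ones [1]. Its decay length, the entanglement length, can be infinite in a gapped system [2].

Kay, Lee, Pachos, Plenio, Reuter and Rico [3], following [4], studied this effect for the cluster Hamiltonian

$$H=\sum_i\left(\sigma^x_{i-1}\sigma^z_i\sigma^x_{i+1}+B\sigma^z_i\right).\tag{1.1}$$

They showed that the entanglement length is infinite for $|B|<1$, while a numerical optimisation on 16 spins indicated that it is finite for $|B|>1$. They then looked for a simple order parameter that predicts an infinite entanglement length, and found that the logarithmic negativity of two nearby spins fails to do so.

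Later work has mostly connected the effect with symmetry. It survives several perturbations of the cluster state [5] and is a feature of symmetry-protected topological phases [6]. Conversely, a restricted class of teleportation protocols implies such order [7], and the same has been conjectured whenever the byproduct operators can be computed efficiently [8]. Bounds in special measurement bases are given in [9], and chains of independent links are treated in [10]. The closest general result is that of Wahl, Pérez-García and Cirac [11]. For translation invariant matrix product states, measured in one fixed basis without adaptivity, they reduce long-range localisable entanglement to the solvability of a set of polynomial equations. The entanglement between distant regions when nothing is measured [12] is a different quantity.

Here we give an order parameter for general gapped ground states and adaptive protocols. It is the largest Schmidt weight $\lambda$, which also defines the single-copy entanglement [13]. By Nielsen's theorem [14], a single cut yields a Bell pair with certainty exactly when $\lambda\le1/2$. We prove that the same value separates finite from infinite entanglement length when every party holds only a bounded number of spins.

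The difficulty is that a gapped state only approximates a chain of independent links. For blocks of fixed size each link carries a fixed error, and these errors accumulate with distance. Each side of the threshold needs its own way of preventing this.

Section II describes the setting and states the results. Exponential decay is derived in Sec. III and the long-range protocol is constructed in Sec. IV. We return to the cluster Hamiltonian in Sec. V and conclude in Sec. VI.

## II. THE PHYSICAL MODEL

### A. States and measurements

Let $\psi$ be a pure state of an open or infinite chain of finite-dimensional spins, in a Hilbert space that factorises across every cut. We denote its reduced states by $\rho$ and assume that, for all $a<b$,

$$\|\rho_{\le a,\,>b}-\rho_{\le a}\otimes\rho_{>b}\|_1\le\epsilon(b-a),\qquad\epsilon(x)=C_0e^{-x/\xi}.\tag{2.1}$$

A finite chain is padded with one-dimensional sites. Both the factorisation and (2.1) hold for every gapped ground state of a bounded finite-range interaction on the infinite chain [15]. Here "gapped" means that $\langle O^\dagger[H,O]\rangle\ge\gamma\langle O^\dagger O\rangle$, for some $\gamma>0$ and all local $O$ with $\langle O\rangle=0$. The largest Schmidt weight after site $a$ is $\lambda_a=\|\rho_{>a}\|$.

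Divide the chain into blocks of $\ell$ spins. Block $t$ is the interval $((t-1)\ell,t\ell]$, and cut $t$ is its right boundary. Alice holds block $0$, Bob holds block $n+1$, and blocks $1,\dots,n$ belong to separate helpers. We use two versions of the localisable entanglement, each defined as the supremum of the concurrence [16] averaged over outcomes.

* For $E_\ell(n)$, the helpers' blocks, and any finite number of outer blocks, undergo adaptive generalised measurements. Alice and Bob are told the outcomes and each extracts a qubit from their own block. For $\ell=1$ and spin $1/2$, this is the usual localisable entanglement with adaptivity allowed.
* For $\bar E_\ell(n)$, Alice holds everything left of cut $0$ and Bob everything right of cut $n$. Any operation whose Kraus operators are products over the $n+2$ parties is allowed. This includes local operations with any number of rounds of classical communication.

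Clearly $E_\ell(n)\le\bar E_\ell(n)$. The entanglement length is given by

$$\xi_E(\ell)^{-1}=\liminf_{n\to\infty}\frac{-\ln E_\ell(n)}{n\ell},$$

and $\bar\xi_E(\ell)$ is defined likewise from $\bar E_\ell$.

### B. The threshold

Set $\mu=2\sqrt{\lambda(1-\lambda)}$. We shall establish three statements.

**(i)** *Let $1/2<\lambda<1$ and $\mu<\nu<1$. There is an $\ell_0$, depending only on $C_0,\xi,\lambda,\nu$, such that*

$$\bar E_\ell(n)\le\nu^{\,n+1}\tag{2.2}$$

*whenever $\ell\ge\ell_0$ and $\lambda_{t\ell}\ge\lambda$ for $0\le t\le n$.*

**(ii)** *Let $d\ge2$ and $\lambda<1/d$. There are $\ell_0$ and $C_1$, depending only on $C_0,\xi,\lambda,d$, with the following property. If $\ell\ge\ell_0$ and $\lambda_{t\ell}\le\lambda$ for $0\le t\le n$, then one left-to-right sweep of measurements on blocks $1,\dots,n$ lets blocks $0$ and $n+1$ extract a maximally entangled state of rank $d$. The trace-norm error is at most $C_1e^{-\ell/8\xi}$, for every $n\ge1$. In particular, taking $d=2$,*

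$$E_\ell(n)\ge1-C_1e^{-\ell/8\xi}.\tag{2.3}$$

**(iii)** *Let $\lambda_a=\lambda\in[1/2,1)$ for all $a$, and $0<\nu<\mu$. For all sufficiently large $\ell$ and all $n$, $\bar E_\ell(n)\ge\nu^{n+1}/2$.*

Merging parties can only help them, so $\bar E_\ell(n)\le\bar E_{r\ell}(\lfloor n/r\rfloor)$. Hence (i) gives exponential decay for small blocks as well. For a translation invariant gapped ground state we obtain

$$\begin{aligned}\lambda>\tfrac12&\ \Longrightarrow\ \xi_E(\ell)<\infty\ \text{ for every }\ell\ge1,\\ \lambda<\tfrac12&\ \Longrightarrow\ \xi_E(\ell)=\infty\ \text{ for every sufficiently large }\ell.\end{aligned}\tag{2.4}$$

Moreover, (i) and (iii) fix the decay rate for $1/2\le\lambda<1$:

$$\lim_{\ell\to\infty}\frac{\ell}{\bar\xi_E(\ell)}=-\frac12\ln\left[4\lambda(1-\lambda)\right].\tag{2.5}$$

The order parameter can be read off from neighbouring spins. An interval and its complement have the same non-zero spectrum, so (2.1) implies

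$$\left|\,\|\rho_{(0,m]}\|-\lambda^2\right|\le\epsilon(m).\tag{2.6}$$

It follows that $\lambda$ is continuous along any translation invariant family of states with continuous local expectation values and uniform constants in (2.1). Within such a family an infinite entanglement length with $\lambda<1/2$ is stable, whichever symmetries are broken.

### C. Standard tools

Three known facts will be used.

First, let $x\in\mathcal H_1\otimes\mathcal K$ and $y\in\mathcal H_2\otimes\mathcal K$ have equal norms. By Uhlmann's theorem and the Fuchs–van de Graaf inequality [17], there is a contraction $V:\mathcal H_2\to\mathcal H_1$ with

$$\|x-Vy\|^2\le\|x_{\mathcal K}-y_{\mathcal K}\|_1,\tag{2.7}$$

where the subscript denotes the reduced operator. If $\dim\mathcal H_2$ is finite and at most $\dim\mathcal H_1$, then $V$ can be taken to be an isometry.

Second, every decomposition of a mixed state into pure states can be realised by measuring a system that purifies it [18].

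Third, a state with $\|\rho\|\le1/d$ is a countable mixture of states $P/d$, with $P$ a projector of rank $d$. To see this, divide $[0,1)$ into intervals whose lengths are the eigenvalues. Draw $u$ uniformly from $[0,1/d)$ and select the $d$ distinct intervals containing $u,u+1/d,\dots,u+(d-1)/d$. Thus the holder of a purification of $\rho$ can turn it into a maximally entangled state of rank $d$ with certainty [14].

## III. FINITE ENTANGLEMENT LENGTH

### A. The concurrence as a bilinear form

Consider a protocol for $\bar E_\ell(n)$. Since the concurrence is convex, we may measure all discarded systems and record the results. The protocol then has product Kraus operators $L_s$, with values in $\mathbb C^2\otimes\mathbb C^2$ and $\sum_sL_s^\dagger L_s=\mathbb I$. For suitable phases $\phi_s$, its average concurrence is $\Omega(\psi,\psi)$, where

$$\Omega(x,y)=\sum_se^{i\phi_s}(L_sx)^T(\sigma^y\otimes\sigma^y)(L_sy).\tag{3.1}$$

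This bilinear form has norm at most one, by the Cauchy–Schwarz inequality.

We call a form *alternating at cut $j$* if $\Omega(u\otimes w,u'\otimes w)=0$ for all vectors $u,u'$ on the left of the cut and $w$ on the right. The form (3.1) is alternating at cuts $0,\dots,n$, because $L_s$ factorises across each of them and $v^T\sigma^yv=0$ for all $v\in\mathbb C^2$.

Let $F_j$ be the supremum of $|\Omega(\psi,\psi)|$ over all bilinear forms of norm at most one that are alternating at cuts $j,\dots,n$. For $j>n$ put $F_j=1$. Then $\bar E_\ell(n)\le F_0$. If $\Omega$ is such a form and $W,W'$ act on the left of a cut $j'\ge j$, then $\Omega(W\cdot,W'\cdot)$ is alternating at cuts $j',\dots,n$. Therefore

$$|\Omega(W\psi,W'\psi)|\le\|W\|\,\|W'\|\,F_{j'}.\tag{3.2}$$

### B. The loss at a single cut

Fix $j\le n$ and a form $\Omega$ admissible for $F_j$. Let $P$ project on a leading left Schmidt vector at cut $j$, and define

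$$K_\pm=\alpha P\pm\beta P^\perp,\qquad\alpha=(2\lambda)^{-1/2},\qquad\beta=[2(1-\lambda)]^{-1/2}.$$

Since $\beta>\alpha$ and $\lambda_{j\ell}\ge\lambda$, we have $\|K_\pm\|\le\beta$ and

$$\|K_\pm\psi\|^2\le\alpha^2\lambda+\beta^2(1-\lambda)=1.$$

The vector $P\psi$ is a product across the cut, so $\Omega(P\psi,P\psi)=0$. Comparing the other three terms in the expansion of the form gives

$$\Omega(\psi,\psi)=\sum_\pm c_\pm\,\Omega(K_\pm\psi,K_\pm\psi),\qquad c_\pm=\frac12\left(\frac1{\beta^2}\pm\frac1{\alpha\beta}\right).\tag{3.3}$$

As $c_-<0$, the total weight is $|c_+|+|c_-|=1/(\alpha\beta)=\mu$.

### C. Iteration along the chain

To repeat this step, we express $K_\pm\psi$ exactly through operators of controlled norm acting on $\psi$. Start from $K_0=K_\pm$. Suppose that $K_k$ acts on the left of cut $j+2^k-1$, and put $r_k=\|K_k\psi\|$.

By (2.1), the reduced operators of $K_k\psi$ and $r_k\psi$ on the right of cut $j+2^{k+1}-1$ differ by at most $\|K_k\|^2\epsilon(2^k\ell)$ in trace norm. Equation (2.7) then supplies an operator $W_k$ on the left of that cut, with $\|W_k\|\le r_k$, such that $K_{k+1}=K_k-W_k$ obeys

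$$r_{k+1}\le\|K_k\|\sqrt{\epsilon(2^k\ell)},\qquad\|K_{k+1}\|\le\beta+r_0+\dots+r_k.$$

Take $\ell$ so large that $(\beta+2)\sum_{k\ge0}\sqrt{\epsilon(2^k\ell)}\le1$. Induction gives $\|K_k\|\le\beta+2$ for all $k$. Consequently

$$K_\pm\psi=\sum_{k\ge0}W_k\psi,\qquad r_0\le1,\qquad r_k\le(\beta+2)\sqrt{\epsilon(2^{k-1}\ell)}\quad(k\ge1).\tag{3.4}$$

We now show that $F_j\le\nu^{n+1-j}$ by downward induction, the case $j>n$ being trivial. Insert (3.4) into (3.3). The term with indices $k,k'$ is bounded by (3.2) with $j'=j+2^{\max(k,k')+1}-1$, which satisfies

$$j<j'\le j+1+(2^{k+1}-2)+(2^{k'+1}-2).$$

Summing over $k$ and $k'$, we find

$$F_j\le\mu\,\nu^{n-j}\left[1+(\beta+2)\sum_{k\ge1}\nu^{\,2-2^{k+1}}\sqrt{\epsilon(2^{k-1}\ell)}\right]^2.\tag{3.5}$$

The bracket is independent of $j$ and $n$ and tends to one as $\ell\to\infty$. Choosing $\ell_0$ so that its square is at most $\nu/\mu$ completes the induction and proves (i).

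## IV. INFINITE ENTANGLEMENT LENGTH

We now pass one half of a maximally entangled state from each helper to the next. A measurement that reveals anything about the other half loses entanglement, as is familiar from [11,19]. We therefore need measurements that reveal exactly nothing. Every outcome must also leave the remaining chain fit for the next step.

Throughout, $R=\mathbb C^d$ is the reference system and $\tau(\rho)=(\mathbb I/d)\otimes\rho$. A pure state is called maximally entangled if its reduced state on $R$ is $\mathbb I/d$.

### A. Exact decomposition into maximally entangled states

The measurements are provided by the following dimension-independent statement.

*For $\lambda<1/d$ there are $\epsilon_0>0$ and $M<\infty$, depending only on $d$ and $\lambda$, with this property. Let $\omega$ be a finite-rank state on $R\otimes\mathcal K$ such that*

$$\omega_R=\mathbb I/d,\qquad\|\omega-\tau(\rho)\|_1\le\epsilon_0\tag{4.1}$$

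*for some state $\rho$ with $\|\rho\|\le\lambda$. Let $G\ge0$ be a bounded operator. Then $\omega$ is a finite mixture of maximally entangled states $\Phi_s$, each of which satisfies*

$$\langle\Phi_s|G|\Phi_s\rangle\le M\operatorname{tr}(G\omega).\tag{4.2}$$

By enlarging $\lambda$ within $(0,1/d)$ and truncating $\rho$, we may assume that $\lambda\ge1/(d+1)$ and that $\rho$ has finite rank. We may then take $\mathcal K$ to be finite-dimensional. The first two steps bound its dimension, and the last two solve the problem in bounded dimension.

*Step 1: the rank of $\rho$.* A vertex of the polytope of probability vectors with entries at most $\lambda$ has at most one entry outside $\{0,\lambda\}$. Hence $\rho=\sum_kq_k\rho_k$, where each $\rho_k$ has norm at most $\lambda$ and rank at most $d+1$.

Apply (2.7) to a purification of $\omega$ and a purification of $\tau(\rho)$ that records $k$, and then measure $k$. This gives $\omega=\sum_kp_k\omega_k$ with $\sum_k\|p_k\omega_k-q_k\tau(\rho_k)\|_1\le2\sqrt{\epsilon_0}$. The same bound holds for $\sum_k|p_k-q_k|$, so

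$$\sum_kp_k\delta_k\le\epsilon_1\equiv4\sqrt{\epsilon_0},\qquad\delta_k=\|\omega_k-\tau(\rho_k)\|_1.$$

Consider the non-negative vectors $(z_k)$ for which $\sum z_k(\omega_k)_R$, $\sum z_k\operatorname{tr}(G\omega_k)$ and $\sum z_k\delta_k$ take the same values as for $z=p$. These are $d^2+2$ real equations, normalisation included. They define a polytope whose vertices have at most $d^2+2$ non-zero entries.

Expanding $p$ in vertices writes $\omega$ as a mixture of states $\omega'=\sum z_k\omega_k$. Each has the same reduced state on $R$ and the same mean of $G$ as $\omega$. Each lies within $\epsilon_1$ of $\tau(\rho')$, where $\rho'=\sum z_k\rho_k$ has norm at most $\lambda$ and rank at most $D=(d+1)(d^2+2)$.

*Step 2: the rank of $\omega'$.* Let $\Pi$ project on $R\otimes\operatorname{supp}\rho'$. Consider the compact convex set of states $\omega''$ with

$$\Pi\omega''\Pi=\Pi\omega'\Pi,\qquad\omega''_R=\mathbb I/d,\qquad\operatorname{tr}(G\omega'')=\operatorname{tr}(G\omega).$$

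The state $\omega'$ is a finite mixture of its extreme points. The rank $r$ of an extreme point obeys $r^2\le d^2D^2+d^2+1$, since otherwise a non-zero Hermitian perturbation on its support would preserve all the equations. This is the usual rank bound of semidefinite programming [20], and it gives $r\le d(D+1)$.

Also $\operatorname{tr}(\Pi^\perp\omega'')\le\epsilon_1$, whence $\|\omega''-\Pi\omega''\Pi\|_1\le2\sqrt{\epsilon_1}$ and

$$\|\omega''-\tau(\rho')\|_1\le\epsilon_1+2\sqrt{\epsilon_1}.$$

Both $\omega''$ and $\tau(\rho')$ are supported on $R\otimes\mathcal K_0$, for a subspace $\mathcal K_0$ of dimension at most $D_0=D+d^2(D+1)$.

We may therefore take $\mathcal K=\mathbb C^{D_0}$, where the states $\tau(\rho)$ with $\|\rho\|\le\lambda$ form a compact set. It suffices to find, for each of them, a neighbourhood and a number $p_0>0$ such that every $\omega$ in the neighbourhood with $\omega_R=\mathbb I/d$ is a mixture of maximally entangled states with all weights at least $p_0$. Positivity of $G$ then gives (4.2) with $M=1/p_0$, and a finite subcover makes the constants uniform.

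*Step 3: a decomposition of $\tau(\rho)$.* Fix $\rho$. Its support $\mathcal S$ has dimension at least $d+1$. Let $\mathcal M$ be the set of maximally entangled vectors in $R\otimes\mathcal S$.

A Hermitian operator $T$ on $R\otimes\mathcal S$ whose expectation vanishes on $\mathcal M$ has the form $Y\otimes\mathbb I$. Indeed, such operators form a space invariant under local unitaries. The Hermitian operators split into four inequivalent irreducible parts, according to whether each tensor factor is scalar or traceless. Three of these parts are excluded, because

$$\mathbb I\otimes\mathbb I,\qquad\mathbb I\otimes\big(|1\rangle\langle1|-|d{+}1\rangle\langle d{+}1|\big),\qquad\big(|1\rangle\langle1|-|2\rangle\langle2|\big)^{\otimes2}$$

all have non-zero expectation in $d^{-1/2}\sum_{i\le d}|ii\rangle$.

Choose finitely many vectors of $\mathcal M$ whose projectors have the same linear span as those of all of $\mathcal M$. Mix them uniformly with their images under the $d^2$ generalised Pauli operators on $R$. The result has the form $\tau(\rho_1)$, with $\rho_1$ supported in $\mathcal S$.

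For small $\kappa>0$ we can write $\rho=\kappa\rho_1+(1-\kappa)\rho_2$, where $\rho_2$ is a state with $\|\rho_2\|\le\lambda/(1-\kappa)\le1/d$. By Sec. II C, $\tau(\rho_2)$ is a mixture of states $\tau(P/d)$, each of which is a uniform mixture of a generalised Bell basis. Altogether,

$$\tau(\rho)=\sum_{s=1}^N|v_s\rangle\langle v_s|,\tag{4.3}$$

where the $v_s$ are non-zero multiples of vectors in $\mathcal M$. By construction, $\langle v_s|T|v_s\rangle=0$ for all $s$ forces $T=Y\otimes\mathbb I$. By splitting terms we can arrange that $N\ge dD_0$.

*Step 4: perturbing the decomposition.* Let $X_0$ be the matrix with columns $v_s$. Then $X_0=\sqrt{\tau(\rho)}\,J$ for some $J$ with $JJ^\dagger=\mathbb I$. For $\omega$ near $\tau(\rho)$, the matrix $X=\sqrt\omega\,J$ is near $X_0$. For any $U\in U(N)$, the columns $w_s$ of $XU$ satisfy $\omega=\sum_s|w_s\rangle\langle w_s|$.

Let $f_s(X,U)$ be the traceless part of $(w_s)_R$, for $s<N$. These functions vanish at $(X_0,\mathbb I)$. We claim that their joint derivative with respect to $U$ is surjective there.

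If it were not, there would be traceless Hermitian operators $Y_s$ on $R$, not all zero and with $Y_N=0$, such that $\sum_s\langle w_s|Y_s|w_s\rangle$ is stationary at $U=\mathbb I$. Its derivative along an anti-Hermitian generator $A$ is

$$2\operatorname{Re}\operatorname{tr}(\Gamma A),\qquad\Gamma_{ss'}=\langle v_s|Y_s|v_{s'}\rangle.$$

Stationarity therefore means that $\Gamma$ is Hermitian. Since $\Gamma$ also vanishes on $\ker X_0$, it equals $X_0^\dagger TX_0$ for a Hermitian $T$ on $R\otimes\mathcal S$. The $v_{s'}$ span this space, so $Tv_s=Y_sv_s$.

It follows that $\langle v_s|T|v_s\rangle=\|v_s\|^2\operatorname{tr}Y_s/d=0$ for all $s$, and Step 3 gives $T=Y\otimes\mathbb I$. Each $v_s$ has Schmidt rank $d$, so $(Y-Y_s)v_s=0$ implies $Y_s=Y$. Thus every $Y_s$ equals $Y_N=0$, a contradiction.

By the implicit function theorem, every $X$ near $X_0$ admits a $U$ near $\mathbb I$ with $f_s=0$ for all $s<N$. The same condition for $s=N$ follows from $\omega_R=\mathbb I/d$. The weights $\|w_s\|^2$ remain close to $\|v_s\|^2>0$. This provides the required neighbourhood and proves the statement.

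### B. Testing the unmeasured chain

Next we need an observable that certifies (4.1). For an interval $I=(a,b]$, let $I'$ be a copy of $\mathcal H_{>a}$ and $I''$ a copy of $\mathcal H_{\le b}$. Two copies of $\psi$ purify $\rho_{\le a}\otimes\rho_{>b}$. As in standard decoupling arguments [15,21], Eqs. (2.1) and (2.7) give an isometry $V_I:I\to I'I''$ with

$$\|V_I\psi-\psi_{\le a,I'}\otimes\psi_{I'',>b}\|^2\le\epsilon(b-a).\tag{4.4}$$

Let $\Pi_I$ project on $\psi_{I'',>b}$, and define $Q_I=V_I^\dagger\Pi_I^\perp V_I$. This operator acts on the sites beyond $a$ and satisfies

$$0\le Q_I\le\mathbb I,\qquad\langle Q_I\rangle_\psi\le\epsilon(b-a).\tag{4.5}$$

For $0\le O\le\mathbb I$ acting beyond $b$, we have $O\le2\Pi_IO\Pi_I+2\Pi_I^\perp O\Pi_I^\perp$ and $\Pi_IO\Pi_I=\langle O\rangle_\psi\Pi_I$. Conjugation by $V_I$ gives the operator inequality

$$O\le2\langle O\rangle_\psi+2Q_I.\tag{4.6}$$

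Now let $\Phi\in R\otimes\mathcal H_{>a}$ be maximally entangled, with $\langle Q_I\rangle_\Phi\le g<1$. Then $V_I\Phi$ has overlap at least $\sqrt{1-g}$ with a unit vector $\chi_{RI'}\otimes\psi_{I'',>b}$. The two states differ by at most $2\sqrt g$ in trace norm, and so do $\chi_R$ and $\mathbb I/d$. Hence

$$\|\Phi_{R,>b}-\tau(\rho_{>b})\|_1\le4\sqrt g.\tag{4.7}$$

By Uhlmann's theorem, $\chi$ also has overlap at least $\sqrt{1-g}$ with a maximally entangled vector of $RI'$. An operation on $I$ alone can therefore extract the partner of $R$, with trace-norm error at most $4\sqrt g$.

### C. Tests on all length scales

A measurement can disturb spins arbitrarily far ahead, so one test is not enough. We combine tests of all sizes into an operator that obeys a drift inequality, of the kind used for Markov chains [22].

Write $Q(t,t')$ for the test on the interval between cuts $t$ and $t'$. Every integer $p\ge2$ has a unique expression $p=2h+m$, with $h\in\{1,2,4,\dots\}$ and $0\le m<2h$. Set

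$$Q_t^{(p)}=Q(t+m,\,t+m+h).$$

If $m<2h-1$, then $Q^{(p)}_{t+1}=Q_t^{(p+1)}$. If $m=2h-1$, then $Q_{t+1}^{(p)}$ acts beyond cut $t+2h$ while $Q_t^{(p+1)}=Q(t,t+2h)$, so (4.6) applies. Since $h>p/4$, both cases give

$$Q_{t+1}^{(p)}\le2Q_t^{(p+1)}+2\epsilon(p\ell/4).\tag{4.8}$$

With $M$ from Sec. IV A and $0\le t\le n$, define

$$G_t=\sum_{p=2}^{n-t+2}(4M)^{p-2}Q_t^{(p)},\qquad\eta=\sum_{p\ge2}(4M)^{p-2}\epsilon(p\ell/4).$$

For large $\ell$ we have $\eta\le2C_0e^{-\ell/2\xi}$. Equations (4.5) and (4.8) yield

$$G_t\ge Q(t,t+1),\qquad\langle G_t\rangle_\psi\le\eta,\qquad G_{t+1}\le\frac{G_t}{2M}+2\eta.\tag{4.9}$$

### D. The protocol

Put $g=\sqrt\eta$, and take $\ell$ so large that $4\sqrt g\le\epsilon_0$ and $4Mg\le1$. This choice does not involve $n$. We call a vector $\Phi\in R\otimes\mathcal H_{>t\ell}$ *good at cut $t$* if it is maximally entangled and $\langle G_t\rangle_\Phi\le g$.

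Suppose that $\Phi$ is good at cut $t<n$, and let $\omega$ be the state obtained by tracing out block $t+1$. It has finite rank, and it satisfies (4.1) by (4.7). By (4.9),

$$M\operatorname{tr}(G_{t+1}\omega)\le g/2+2Mg^2\le g.\tag{4.10}$$

Section IV A, with $G=G_{t+1}$, therefore writes $\omega$ as a mixture of states that are good at cut $t+1$. Block $t+1$ purifies $\omega$, so a measurement on it realises this mixture. *Every* outcome is good, and the step can be repeated without error. At cut $n$, Bob extracts the partner of $R$ from his block with error at most $4\sqrt g$.

It remains to start the process. Apply the isometries (4.4) to blocks $0$ and $1$. Up to a trace-norm error $4\sqrt{\epsilon(\ell)}$, the state becomes a product of three copies of $\psi$. One of these joins Alice to the first helper, and another joins that helper to $\mathcal H_{>\ell}$. We run the protocol designed for this ideal state. All later operations together form a channel, so this error is incurred only once.

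By Sec. II C, the first helper converts both of these copies into maximally entangled states of rank $d$. The helper then uses the left one to teleport the share $R$ of the right one to Alice. The conditional states on $\mathcal H_{>\ell}$ average to $\rho_{>\ell}$. By (4.9) and Markov's inequality, the result is good at cut $1$ except with probability at most $\eta/g=g$.

Alice sends no messages, so her operations can be postponed to the end. The total error is at most

$$4\sqrt{\epsilon(\ell)}+2g+4\sqrt g\le C_1e^{-\ell/8\xi}.$$

A two-qubit state whose overlap with a Bell projector is $f$ has concurrence at least $2f-1$. Together with convexity, this gives (2.3) and proves (ii).

### E. The optimal decay rate

The same construction proves (iii). Take $d=2$ and a small $\delta>0$, and use $M=2\delta^{-3}$ in Sec. IV C. Again put $g=\sqrt\eta$, with $4Mg\le1$.

For an unnormalised vector $v=|0\rangle v^0+|1\rangle v^1$, let

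$$c(v)=2\sqrt{\det v_R}=2\|v^0\wedge v^1\|.$$

Then $c(v)\le\|v\|^2$ and $|c(v)-c(u)|\le2\|v-u\|(\|v\|+\|u\|)$.

A state $\rho$ with largest eigenvalue $\lambda$ is a mixture of states $\lambda|1\rangle\langle1|+(1-\lambda)|i\rangle\langle i|$, $i\ge2$, in its eigenbasis. Purifying these in $R$ and applying the four Pauli operators gives $\tau(\rho)=\sum_s|u_s\rangle\langle u_s|$, with $\sum_sc(u_s)=\mu$.

Let $\Phi$ be good at cut $t<n$, with $\omega$ as before. By (4.7) and (2.7), a measurement on block $t+1$ produces vectors $v_s$ with $\sum_s\|v_s-u_s\|^2\le4\sqrt g$. Thus $\sum_sc(v_s)\ge\mu-8g^{1/4}$. Discard the outcomes for which

$$c(v_s)<\delta\|v_s\|^2\quad\text{or}\quad\langle v_s|G_{t+1}|v_s\rangle>\delta^{-1}\|v_s\|^2\operatorname{tr}(G_{t+1}\omega).$$

This lowers the sum by at most $2\delta$.

Each remaining vector can be written as $v_s=(A_s\otimes\mathbb I)\Phi_s$, where $\Phi_s$ is maximally entangled and $A_s=\sqrt{2(v_s)_R}$. Here $\det A_s=c(v_s)$ and $A_s^2\ge\delta^2\|v_s\|^2/2$. Consequently $\langle G_{t+1}\rangle_{\Phi_s}\le M\operatorname{tr}(G_{t+1}\omega)$, and $\Phi_s$ is good by (4.10). The next helper uses the measurement designed for $\Phi_s$.

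Alice, who now holds the whole left half, starts by preparing the vectors $u_s$ at cut $0$ exactly and discarding in the same way. The retained vectors have good $\Phi_s$, because $M\eta\le g$. After the sweep, a retained record has the state $(A\otimes\mathbb I)\Phi$, with $A=A_{s_0}\cdots A_{s_n}$ and $\Phi$ good at cut $n$. Summing over records gives

$$\sum|\det A|\ge(\mu-2\delta-8g^{1/4})^{n+1}.$$

Bob's decoding of $\Phi$ gives concurrence at least $1-4\sqrt g$. The filter $A$ multiplies the unnormalised concurrence by $|\det A|$ [16]. Choosing first $\delta$ small and then $\ell$ large proves (iii).

## V. THE CLUSTER HAMILTONIAN

Let us return to (1.1) with $|B|\ne1$. On long rings it has a unique ground state and a uniform gap [3,4]. The gap inequality of Sec. II A passes to the thermodynamic limit, so (2.1) holds there. Only $\lambda$ remains to be found.

Introduce the Majorana operators $a_i=(\prod_{j<i}\sigma_j^z)\sigma_i^x$ and $b_i=(\prod_{j<i}\sigma_j^z)\sigma^y_i$. In terms of these,

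$$H=-i\sum_j\left(b_{j-1}a_{j+1}+B\,a_jb_j\right).\tag{5.1}$$

The even and odd sites decouple. Each sublattice carries the fermionic form of the Ising chain $\sum_m(\sigma_m^x\sigma^x_{m+1}+B\sigma_m^z)$.

The reduced state of $2m$ adjacent spins is thus Gaussian. Its covariance matrix is the direct sum of two copies of that of $m$ adjacent spins in the parity-symmetric Ising ground state. Its largest eigenvalue is therefore the square of the Ising one. By (2.6), $\lambda(B)$ is the largest eigenvalue of an infinitely long Ising block.

That eigenvalue is known exactly [23]. Put $k=\min(|B|,1/|B|)$, $k'=\sqrt{1-k^2}$ and $q=\exp[-\pi\mathsf K(k')/\mathsf K(k)]$, where $\mathsf K$ is the complete elliptic integral of the first kind. Then

$$\lambda(B)=\begin{cases}\dfrac12\displaystyle\prod_{j\ge1}(1+q^{2j})^{-2},&|B|<1,\\[3mm]\displaystyle\prod_{j\ge0}(1+q^{2j+1})^{-2}=\left(\frac{k^2k'^2}{16q}\right)^{1/12},&|B|>1.\end{cases}\tag{5.2}$$

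For $0<|B|<1$ this is below $1/2$. For $|B|>1$ it increases strictly from $0$ to $1$. It crosses $1/2$ at a single field $B_*$, determined by

$$\prod_{j\ge0}(1+q_*^{2j+1})=\sqrt2,\qquad B_*^{-2}\left(1-B_*^{-2}\right)=\frac{q_*}{256}.\tag{5.3}$$

The product is approximately $1.413$ at $q=0.348$ and $1.415$ at $q=0.349$, so $q_*$ lies between these values. Since $q_*>e^{-\pi}$, the relevant root has $B_*^{-2}>1/2$, and

$$B_*\approx1.00068.$$

Three regimes follow from (2.3) and (2.4).

* For $0<|B|<1$, block measurements bring the concurrence arbitrarily close to one, uniformly in the distance. The single-spin scheme of [3] attains $(1-B^2)^{1/4}$.
* For $1<|B|<B_*$ the same conclusion holds. Yet this ground state is connected to the polarised product state without closing the gap or breaking a symmetry.
* For $|B|>B_*$, the entanglement length is finite for single spins and for every fixed block size, under all adaptive protocols. Outside a window of width less than $7\times10^{-4}$, this proves the behaviour suggested by the 16-spin numerics of [3].

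Nothing singular happens to the gap or to local expectation values at $B_*$. The limiting decay rate (2.5) nevertheless vanishes there. As $|B|$ decreases to $B_*$, it behaves as $2[\lambda(B)-1/2]^2\propto(|B|-B_*)^2$.

## VI. CONCLUSIONS

We have shown that, once measurements on bounded blocks are allowed, the largest Schmidt weight is an order parameter for the entanglement length of gapped chains. This answers the question raised in [3] in that setting, apart from the borderline value $\lambda=1/2$. By (2.6), the order parameter is determined to exponential accuracy by a finite group of adjacent spins. An infinite entanglement length needs neither fine tuning nor symmetry protection, and in the cluster model it extends into the trivial phase.

Some questions remain open. At $\lambda=1/2$ we have shown only that the decay rate per block of $\bar E_\ell$ tends to zero as the blocks grow. The block size in (ii) comes from a compactness argument and is not explicit. In particular, we have not decided whether single-spin measurements suffice for $1<|B|\le B_*$. Our bounds concern open and infinite chains, and do not cover protocols that use both arcs of a ring. Finally, the measurements of Sec. IV depend on the whole record of outcomes, and we make no claim that they can be computed efficiently. Their classical cost would determine how the present results bear on the conjecture of [8].
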